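# Power-Law Lifetimes and Stationary Distributions of Finite Neuron Ensembles with Multiplicative Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Hasegawa's rate-code model of $N$ coupled neurons with relaxation rate $\lambda$, a saturating gain, and linear multiplicative noise of strength $\alpha$. No weak-noise approximation is made. We assume only that $\nu=2\lambda/\alpha^2>1$, the condition for a finite mean rate. Up to times of order $N^{\nu-1}$, the ensemble is shown to reduce to two variables: a deterministic bulk and its largest neuron. Although all noise is Gaussian, a stable state can be destroyed by an excursion of one neuron. Its lifetime is then exponentially distributed, with a mean proportional to $N^{\nu-1}$ instead of an Arrhenius factor $e^{cN}$. We determine the exact prefactor, which takes a closed form near a bifurcation. On this time scale the population rate converges to a Markov chain on the stable states. We also obtain the limiting stationary distribution of the coupled ensemble and, in the monostable case, the exact asymptotics of its wings.

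## 1 Introduction

In a rate code, information is carried by the mean activity of a group of neurons. Recurrent excitation may give this activity several stable values [1]. A real group is finite, however, and its fluctuations determine how long each value persists.

Hasegawa [2] introduced a rate model with both additive and multiplicative noise. He obtained non-Gaussian stationary distributions for uncoupled neurons. For the coupled ensemble he used the augmented moment method (AMM), which gives three deterministic equations for the mean and two variances. The AMM was later extended to several clusters and to correlated noise [3]. It requires weak noise, and it does not describe transitions between stable states.

The mean-field limit of noisy rate networks has been proved in [4], and approximate finite-size theories have been developed in [5, 6]. The rigorous theory of transitions in mean-field diffusions rests on the large deviations of Dawson and Gärtner [7]. For gradient systems with additive noise, the following is known.

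1. Mean transition times obey Eyring–Kramers-type estimates at low temperature [8].
2. Exit times are exponentially large in $N$ and asymptotically exponentially distributed [9]. See also [10] on confinement near stable equilibria.
3. On the circle, the sharp exponential time scale is given by a free-energy barrier [11].

A separate literature concerns heavy tails. Multiplicative noise generates power laws [12, 13]. For a single Kesten recursion, these lead to large deviations dominated by big excursions [14] and to polynomial exit times [15]. Finite-dimensional systems driven by small heavy-tailed *jump* noise have polynomial lifetimes and Markov-chain limits [16, 17]. We borrow from these works the idea of cutting a trajectory at its large events. Here there are no jumps and the noise is not small. The large events arise inside an interacting system of growing dimension, and each acts on the network for a finite time.

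Our aim is to replace the moment closure for the principal model of [2], with linear relaxation and linear multiplicative noise, by a rigorous long-time theory. The main result (Theorem 1) is that the lifetime $\tau$ of the $k$th stable state satisfies

$$
\mathbb E\,\tau\sim \frac{N^{\nu-1}}{q_k},\qquad \nu=\frac{2\lambda}{\alpha^2}, \tag{1}
$$

whenever the constant $q_k$ of Eq. (25) is positive. Theorem 2 gives the stationary distribution of the population rate. To our knowledge, neither the power law nor its prefactor has been established before for a mean-field system driven by Brownian noise.

Section 2 defines the model and proves these results. Section 3 evaluates the prefactor near a bifurcation and compares with the AMM. Section 4 concludes.

## 2 Properties of the ensemble

### 2.1 Rate-code model

The rates obey the Stratonovich equations [2]

$$
dr_i=[-\lambda r_i+H(u_i)]\,dt+\alpha r_i\circ dW_i+\beta\,dB_i,\qquad u_i=\frac{w}{N-1}\sum_{j\ne i}r_j+I, \tag{2}
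$$

with independent Brownian motions $W_i,B_i$, a constant input $I$, and $w\ge0$. The gain $H$ is bounded and nondecreasing, with a bounded continuous derivative. The population rate is $R=N^{-1}\sum_i r_i$. We assume $0<\alpha^2<2\lambda$ and put

$$
\kappa=\lambda-\alpha^2/2>0,\qquad \nu=2\lambda/\alpha^2>1. \tag{3}
$$

The Itô drift is then $-\kappa r_i+H(u_i)$. Two cases are treated together.

**Case I.** $\beta>0$ and $r_i\in\mathbb R$. This includes the gain $H(x)=x/\sqrt{x^2+1}$ of [2].

**Case II.** $\beta=0$, $H>0$ and $r_i>0$. The rates then stay positive.

The mean-field equation is $\dot x=f(x)$, with

$$
f(x)=h(x)-\kappa x,\qquad h(x)=H(wx+I). \tag{4}
$$

We assume that the zeros of $f$ are simple and label them $m_1<s_1<m_2<\dots<s_{n-1}<m_n$. The $m_k$ are stable and the $s_j$ unstable.

We shall often use the driven equation

$$
\dot x=h(x+y(t))-\kappa x. \tag{5}
$$

Choose $\varepsilon,c_0>0$ so that $h'\le\kappa-c_0$ within distance $3\varepsilon$ of every $m_k$. Set $J_k=[m_k-2\varepsilon,m_k+2\varepsilon]$ and $y_0=c_0\varepsilon/(4\kappa)$. If $x(0)\in J_k$ and $|y|\le2y_0$, then

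$$
\frac{d}{dt}|x-m_k|\le-c_0|x-m_k|+\kappa|y|. \tag{6}
$$

Thus each interval $|x-m_k|\le a$ with $\varepsilon/2\le a\le2\varepsilon$ is invariant. Two solutions in $J_k$ with the same drive approach each other at rate at least $c_0$.

Fix $p<\nu$ so close to $\nu$ that we can choose $\theta$ with

$$
(\nu+1)/2<\theta<\min(p,\,1+p/2). \tag{7}
$$

In particular $p>\max(1,\nu-1)$. Define

$$
V(r)=(1+r^2)^{p/2},\qquad Z=\sum_iV(r_i),\qquad T_N=N^{\nu-1},\qquad L=(\log N)^2. \tag{8}
$$

A configuration $\mathbf r$ is *calm* if $Z\le N^{(\nu+1)/2}$. It belongs to $S_k$ if it is calm and $|R-m_k|\le\varepsilon$. For large $N$, the configuration $r_i\equiv m_k$ is in $S_k$. We write $r_*$ for a rate of largest modulus.

Below, $C$ and $c$ are positive constants independent of $N$, and $N$ is large. All $o(1)$ terms are uniform over the initial configurations considered. "With high probability" (w.h.p.) means with probability $1-o(1)$.

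### 2.2 Stationary properties of a single neuron

Let $z$ be a zero of $f$. A neuron with the constant input $h(z)=\kappa z$ has the stationary density [2]

$$
\pi_z(r)\propto(\alpha^2r^2+\beta^2)^{-(\nu+1)/2}\exp\Big[\frac{2\kappa z}{\alpha\beta}\arctan\frac{\alpha r}{\beta}\Big] \tag{9}
$$

in Case I, and $\pi_z(r)\propto r^{-\nu-1}e^{-2\kappa z/(\alpha^2r)}$ in Case II. Its tails are $\pi_z(r)\sim K_\pm(z)|r|^{-\nu-1}$ as $r\to\pm\infty$. Normalizing with the classical integral

$$
\int_{-\pi/2}^{\pi/2}\cos^{\nu-1}\!\phi\;e^{2a\phi}\,d\phi=\frac{\pi\,\Gamma(\nu)}{2^{\nu-1}\,|\Gamma(\frac{\nu+1}2+ia)|^2},
$$

we find in Case I

$$
K_\pm(z)=\Big(\frac\beta\alpha\Big)^{\nu}\frac{2^{\nu-1}}{\pi\Gamma(\nu)}\Big|\Gamma\Big(\frac{\nu+1}2+\frac{i\kappa z}{\alpha\beta}\Big)\Big|^2e^{\pm\pi\kappa z/(\alpha\beta)}. \tag{10}
$$

In Case II, $K_+(z)=(2\kappa z/\alpha^2)^\nu/\Gamma(\nu)$ and $K_-=0$.

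Let $\Pi_z$ be the distribution function of $\pi_z$. The usual first-passage functions are defined by $\psi_\pm(0)=0$ and

$$
\psi_+'=\frac{2\Pi_z}{(\alpha^2r^2+\beta^2)\pi_z},\qquad \psi_-'=-\frac{2(1-\Pi_z)}{(\alpha^2r^2+\beta^2)\pi_z}. \tag{11}
$$

In Case II only $\psi_+$ is used, and $\psi_+'(0+)=1/(\kappa z)$. The single-neuron generator equals $(2\pi_z)^{-1}\partial_r(\alpha^2r^2+\beta^2)\pi_z\partial_r$, so it maps $\psi_\pm$ to the constant $1$. From the tails of $\pi_z$ we get

$$
|\psi_\pm'|\le C(1+|r|)^{\nu-1},\qquad \psi_\pm(r)\sim\frac{|r|^\nu}{\lambda K_\pm(z)}\quad(r\to\pm\infty), \tag{12}
$$

while $\psi_\pm=O(\log|r|)$ in the opposite direction.

### 2.3 Dynamical properties

#### 2.3.1 Reduction to two variables

Let $\mathcal L$ be the generator of Eq. (2). As $|r_i|\to\infty$, the ratio $\mathcal LV(r_i)/V(r_i)$ tends to $-\alpha^2p(\nu-p)/2<0$, uniformly in the other rates. Hence

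$$
\mathcal LV(r_i)\le-cV(r_i)+C,\qquad \mathcal LZ\le-cZ+CN. \tag{13}
$$

Itô's formula and optional stopping give

$$
\mathbb EZ(t)\le e^{-ct}Z(0)+CN,\qquad \mathbb P\Big(\sup_{t\le T}Z\ge a\Big)\le\frac{Z(0)+CNT}{a}. \tag{14}
$$

The same bounds hold for sums over a subset of the neurons. Outside the calm set we have $\mathcal LZ\le-cZ$, with a smaller $c$. So $e^{ct}Z$ is a supermartingale up to the first calm time $\rho$, and

$$
\mathbb E\,e^{c\rho}\le Z(0),\qquad \mathbb P\Big(\sup_{t\le\rho}Z\ge a\Big)\le Z(0)/a. \tag{15}
$$

We split $R=x+y$ by defining

$$
\dot x=h(R)-\kappa x,\qquad x(0)=R(0),\qquad y=R-x. \tag{16}
$$

Then $x$ solves Eq. (5) exactly. The first lemma identifies the drive.

**Lemma 1.** *For a calm initial configuration there is a stopping time $\tau_b$ with $\mathbb P(\tau_b\le2T_N\log N)\le N^{-c}$ such that, for $t\le\tau_b$,*

$$
\sum_{j\ne *}V(r_j)\le N^\theta,\qquad |y-r_*/N|\le N^{-c}. \tag{17}
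$$

*Proof.* Put $U=\sum_{i\ne j}V(r_i)V(r_j)$. The noises are independent, so Eq. (13) gives $\mathcal LU\le CNZ$. Also $U(0)\le N^{\nu+1}$. By Eq. (14) and optional stopping, $U$ reaches $N^{2\theta}$ before time $2T_N\log N$ with probability at most $CN^{\nu+1-2\theta}\log N$.

Until it does, the first bound in Eq. (17) holds, because $U\ge(\sum_{j\ne*}V(r_j))^2$. With $b=N^{\theta/p}$, this gives $|r_j|\le b$ for $j\ne*$. Since $U\ge V(r_*)$, we also have $|r_*|\le b^2$ and $|R|\le2b$. Comparison of the $\ell^2$ and $\ell^p$ norms yields

$$
N^{-2}\sum_{j\ne*}r_j^2\le N^{-2\eta},\qquad \eta=\min\Big(1-\frac\theta p,\ \frac12-\frac{\theta-1}p\Big)>0.
$$

Take a smooth compactly supported function $\chi$ with $\chi(v)=v$ for $|v|\le1$, and let $X=N^{-1}\sum_i b\,\chi(r_i/b)$. The largest neuron contributes $O(b/N)$ both to $X$ and to its drift. For the others,

$$
u_j-wR-I=\frac{w(R-r_j)}{N-1}=O(b/N).
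$$

Therefore

$$
d(X-x)=[-\kappa(X-x)+O(N^{-\eta})]\,dt+dM,\qquad d\langle M\rangle\le CN^{-2\eta}dt,
$$

where $M$ is a martingale and $X(0)=x(0)$.

By the exponential martingale inequality, the oscillation of $M$ on a unit interval exceeds $CN^{-2\eta/3}$ with probability at most $2\exp(-cN^{2\eta/3})$. We sum this over the polynomially many intervals and solve the linear equation. Outside an event of superpolynomially small probability, $|X-x|\le CN^{-2\eta/3}$.

Let $\tau_b$ be the first time that $U\ge N^{2\theta}$ or $|X-x|\ge N^{-\eta/2}$. Since $R-X=r_*/N+O(b/N)$, the lemma follows. ∎

#### 2.3.2 The reduced model

A rate of order $N$ hardly feels the bounded input. This suggests the reduced model

$$
Y_t=y\,e^{\alpha W_t-\lambda t},\qquad \dot\xi_t=h(\xi_t+Y_t)-\kappa\xi_t,\qquad \xi_0=x, \tag{18}
$$

which contains neither $N$ nor $\beta$. Since $Y_t\to0$, the bounded path $\xi$ can eventually cross any point with $f\ne0$ in one direction only. It therefore converges to a zero $\xi_\infty$ of $f$. Put $P_l(x,y)=\mathbb P(\xi_\infty=m_l)$. We call a compact set of pairs $(x,y)$ *admissible* if it contains none of the points $(s_j,0)$.

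**Lemma 2.** *(a) On an admissible set, the $P_l$ are continuous and sum to one. For each $y_1\in(0,y_0]$, uniformly on that set,*

$$
\lim_{T\to\infty}\mathbb P\big(|\xi_T-m_l|<\varepsilon/2,\ |Y_T|<y_1\big)=P_l(x,y). \tag{19}
$$

*(b) Let $l\ne k$, and let $\pm$ be the sign of $l-k$. The limit*

$$
A_{kl}=\lim_{\delta\downarrow0}\delta^{-\nu}P_l(x,\pm\delta) \tag{20}
$$

*exists uniformly in $x\in J_k$, does not depend on $x$, and satisfies $0<A_{kl}<\infty$. For $x\in J_k$ and the opposite sign, $P_l=0$.*

*Proof.* (a) The case $y=0$ is clear, and we take $y>0$, the other sign being symmetric. Write $W_t=\widetilde W_t+a\min(t,1)$, where $a=W_1$ is Gaussian and independent of $\widetilde W$. For fixed $\widetilde W$, the drive is strictly increasing in $a$ for $t>0$, and $\xi$ is nondecreasing in $a$.

Suppose that two values of $a$ both give the limit $s_j$. The differences $\Delta\xi\ge0$ and $\Delta Y>0$ obey

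$$
\frac{d}{dt}\Delta\xi=\gamma(t)(\Delta\xi+\Delta Y)-\kappa\,\Delta\xi,\qquad \gamma(t)\to h'(s_j)>\kappa.
$$

Then $\Delta\xi$ grows exponentially, a contradiction. So unstable limits have probability zero, and $\sum_lP_l=1$.

Consider the events $\{|\xi_T-m_l|<\varepsilon/2,\ \sup_{t\ge T}|Y_t|<y_1\}$. By Eq. (6) they increase with $T$ to $\{\xi_\infty=m_l\}$. For fixed $W$ they are open in $(x,y)$, so their probabilities are lower semicontinuous. Hence the $P_l$ are lower semicontinuous, and they are continuous because their sum is one. By Dini's theorem the total probability of these events tends to one uniformly. The events in Eq. (19) contain them and are mutually disjoint, which proves Eq. (19).

(b) Take $l>k$. A negative drive gives $\dot\xi\le f(\xi)$, so it cannot lead to $m_l$. A positive drive must reach $y_0$ to do so, by Eq. (6).

The process $Y_t^\nu$ is a martingale. Starting from $\delta<y_0$, the level $y_0$ is therefore reached with probability $(\delta/y_0)^\nu$. Conditioned on this, $\log Y$ is a Brownian motion with drift $+\lambda$ until the hitting time. If $\xi^\uparrow_{x,\delta}\in J_k$ denotes the value of $\xi$ at that time, then

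$$
\delta^{-\nu}P_l(x,\delta)=y_0^{-\nu}\,\mathbb E\,P_l(\xi^\uparrow_{x,\delta},y_0). \tag{21}
$$

A conditioned path started at $\delta'\le\delta$ passes through $\delta$, with $\xi\in J_k$. From then on we couple it to the path started at $\delta$. By contraction,

$$
|\xi^\uparrow_{x',\delta'}-\xi^\uparrow_{x,\delta}|\le4\varepsilon e^{-c_0t_\delta},
$$

where the passage time $t_\delta$ from $\delta$ to $y_0$ tends to infinity in probability as $\delta\to0$. Since $P_l(\cdot,y_0)$ is uniformly continuous on $J_k$, Eq. (21) is uniformly Cauchy. This gives the limit (20).

For positivity it suffices to show $P_l(x,y_0)>0$ for each $x\in J_k$. Fix $\widetilde W$ again.

- For very negative $a$, the drive stays below $2y_0$, so $\xi_\infty=m_k$.
- As $a\to\infty$, $\xi$ approaches the solution of $\dot\xi=\sup h-\kappa\xi$ on bounded time intervals. It therefore passes $s_{n-1}$, and $\xi_\infty=m_n$ for all large $a$.
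- For $k<l<n$, the sets $\{a:\xi_\infty<s_l\}$ and $\{a:\xi_\infty>s_{l-1}\}$ are open, because a sufficiently small drive cannot cross a given point against the sign of $f$. They are nonempty and cover $\mathbb R$, so they intersect.

Thus $\xi_\infty=m_l$ on a nonempty open set of $a$, which has positive Gaussian measure. ∎

#### 2.3.3 Response to one excursion

We now show that the ensemble follows Eq. (18).

**Lemma 3.** *Start from a calm configuration. Let $\zeta\le T_N\log N$ be a stopping time and $\mathcal K$ an admissible set. Let $0\le\phi\le1$ be known at time $\zeta$, and let it vanish unless $\zeta\le\tau_b$ and $(x(\zeta),y(\zeta))\in\mathcal K$.*

*(a) $\mathbb E[\phi;\ \text{no }S_l\text{ is visited during }[\zeta,\zeta+2L]]=o(1)$.*

*(b) If $y\ne0$ on $\mathcal K$ and $\rho$ is the first calm time after $\zeta$, then*

$$
\mathbb E[\phi;\ \rho\le\zeta+2L,\ \mathbf r(\rho)\in S_l]=\mathbb E[\phi\,P_l(x(\zeta),y(\zeta))]+o(1). \tag{22}
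$$

*Proof.* Let $i$ be the largest neuron at time $\zeta$. Construct $(\xi,Y)$ from $(x(\zeta),y(\zeta))$ and the increments of $W_i$ after $\zeta$, which are independent of the past. Fix $T$ and $y_1<y_0/2$.

The difference between $r_i(\zeta+t)$ and $r_i(\zeta)e^{\alpha[W_i(\zeta+t)-W_i(\zeta)]-\lambda t}$ solves a linear equation with bounded input and zero initial value. Its supremum over $t\le T$ is thus bounded in mean square, uniformly in $N$. By Eqs. (14) and (17), the other rates stay $o(N)$ w.h.p. Lemma 1 and Gronwall's inequality give, in probability,

$$
\sup_{t\le T}\big(|y(\zeta+t)-Y_t|+|x(\zeta+t)-\xi_t|\big)\to0. \tag{23}
$$

On the event in Eq. (19), we therefore have $|x(\zeta+T)-m_l|\le3\varepsilon/4$ and $Z(\zeta+T)\le(2y_1N)^p$, up to probability $o(1)$. By Eq. (15), the ensemble then becomes calm within time $L$, before $Z$ reaches $(y_0N)^p$. This fails with conditional probability at most $(2y_1/y_0)^p+o(1)$.

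Meanwhile $|y|\le2y_0$, so $x$ stays within $3\varepsilon/4$ of $m_l$. At the calm time $y=o(1)$, and hence $\mathbf r\in S_l$. If $y\ne0$ on $\mathcal K$, then w.h.p. the ensemble is not calm during $[\zeta,\zeta+T]$, so this calm time is $\rho$.

Let $N\to\infty$, then $T\to\infty$, then $y_1\to0$. We obtain (a) and the lower bounds in Eq. (22). They are equalities because $\sum_lP_l=1$. ∎

#### 2.3.4 Frequency of excursions

Let $\sigma_\delta$ be the first time that $|r_*|\ge\delta N$, where $0<\delta\le1$. A prime will denote time in units of $T_N$, as in $\zeta'=\zeta/T_N$.

**Lemma 4.** *Start from a calm configuration. Let $z$ be a zero of $f$ and let $\omega>0$. Let $\zeta\le\min(\sigma_\delta,\tau_b,T_N\log N)$ be a stopping time such that $|R(t)-z|\le C_1(\delta+e^{-c_0t})$ for $t<\zeta$. Put $D=\mathbb E\int_0^{\zeta'}e^{-\omega t}dt$. Then*

$$
\big|\mathbb E[e^{-\omega\zeta'}N^{-\nu}\psi_\pm(r_*(\zeta))]-D\big|\le C\delta D+o(1), \tag{24}
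$$

*with $C$ independent of $\delta$ and $\omega$.*

*Proof.* Let $\Psi=N^{-\nu}\sum_i\psi_\pm(r_i)$. By Sec. 2.2,

$$
T_N\,\mathcal L\Psi=1+\frac1N\sum_i[H(u_i)-\kappa z]\,\psi_\pm'(r_i).
$$

Before $\zeta$ we have $|H(u_i)-\kappa z|\le C(\delta+e^{-c_0t})$. Equation (12) then gives

$$
|T_N\mathcal L\Psi-1|\le C(\delta+e^{-c_0t})Z/N,\qquad N^{-\nu}|\psi_\pm(r_i)|\le CN^{-p}V(r_i).
$$

Dynkin's formula reads

$$
\mathbb E[e^{-\omega\zeta'}\Psi(\zeta)]=\Psi(0)+\mathbb E\int_0^\zeta e^{-\omega t'}(T_N\mathcal L\Psi-\omega\Psi)\,\frac{dt}{T_N}.
$$

The constant $1$ in $T_N\mathcal L\Psi$ contributes $D$. To bound the remaining terms, apply Eq. (13) to $e^{-\omega t'}Z$:

$$
\mathbb E\int_0^\zeta e^{-\omega t'}\frac ZN\,\frac{dt}{T_N}\le CD+CN^{(1-\nu)/2}.
$$

Hence the term containing $\delta$ is at most $C\delta D+o(1)$, and the term $\omega\Psi$ contributes $O(N^{1-p})$. The term containing $e^{-c_0t}$ is $O(N^{(1-\nu)/2})$ by Eq. (14).

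Finally, $\Psi(0)$ and the part of $\Psi(\zeta)$ due to the neurons $j\ne*$ are $O(N^{\theta-p})$. ∎

The same identity shows that the ensemble cannot linger at an unstable point.

**Lemma 5.** *From any calm configuration, the entrance time into $\bigcup_lS_l$ is $o(T_N)$ in probability, uniformly.*

*Proof.* By Eqs. (14), (16) and (17), at time $L$ the ensemble is w.h.p. calm with $|R|\le\sup|h|/\kappa+1$. Restart from there and fix a small $\delta$. If $R(0)$ is at distance at least $\delta$ from every $s_j$, apply Lemma 3(a) with $\zeta=0$.

Otherwise let $\zeta$ be the first time that $|R-s_j|\ge\delta$, cut off at $\min(\sigma_\delta,\tau_b,T_N\log N)$. Lemma 4 with $z=s_j$ and $\omega=1$ gives

$$
\mathbb E(1-e^{-\zeta'})=D\le C\delta^\nu+o(1).
$$

Unless $\zeta$ equals $\tau_b$ or $T_N\log N$, we have $|x+y-s_j|=\delta$ or $|y|\ge\delta/2$ at time $\zeta$. The pair $(x,y)$ then lies in a fixed admissible set, and Lemma 3(a) applies. Since $\delta$ is arbitrary, the claim follows. ∎

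#### 2.3.5 Switching between stable states

Define the rates

$$
q_{kl}=\begin{cases}\lambda K_+(m_k)A_{kl},&l>k,\\[2pt] \lambda K_-(m_k)A_{kl},&l<k,\end{cases}\qquad q_k=\sum_{l\ne k}q_{kl}. \tag{25}
$$

All $q_{kl}$ are positive in Case I. In Case II exactly the upward rates are positive. The whole dependence on $\beta$ is contained in the explicit factor (10).

**Theorem 1.** *Start in $S_k$, and let $\tau$ be the entrance time into $\bigcup_{l\ne k}S_l$. The following limits hold as $N\to\infty$, uniformly over $S_k$.*

*(i) For $\omega>0$ and $l\ne k$,*

$$
\mathbb E\big[e^{-\omega\tau/N^{\nu-1}};\ \mathbf r(\tau)\in S_l\big]\to\frac{q_{kl}}{\omega+q_k}. \tag{26}
$$

*(ii) If $q_k>0$, then $\tau/N^{\nu-1}$ converges, with all moments, to an exponential variable of rate $q_k$. In particular, Eq. (1) holds.*

*(iii) The process $(R(tN^{\nu-1}))_{t>0}$ converges in finite-dimensional distributions to the Markov chain on $\{m_1,\dots,m_n\}$ with rates $q_{kl}$, started at $m_k$.*

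*Proof.* (i) Fix a small $\delta\le y_0$ and let $\zeta=\min(\sigma_\delta,\tau_b,T_N\log N)$. Up to $\zeta$ we have $|y|\le2\delta$. By Eq. (6), $x\in J_k$ and Lemma 4 applies with $z=m_k$.

The event $\zeta\ne\sigma_\delta$ contributes $o(1)$ to Eq. (24), because $\tau_b$ is rarely early and $e^{-\omega\log N}\to0$. With Eq. (12) we obtain

$$
\mathbb E[e^{-\omega\zeta'};\ \zeta=\sigma_\delta,\ \pm r_*(\zeta)>0]=\lambda K_\pm(m_k)\,\delta^{-\nu}[1+O(\delta)]\,D+o(1). \tag{27}
$$

Since $\mathbb Ee^{-\omega\zeta'}=1-\omega D$, adding the two signs shows that $D$ is bounded below by a positive constant depending only on $\delta$ and $\omega$.

Let $\rho$ be the first calm time after $\zeta$. No $S_l$ with $l\ne k$ is visited before $\rho$. Put

$$
\varphi_l=\mathbb E[e^{-\omega\rho'};\ \zeta=\sigma_\delta,\ \mathbf r(\rho)\in S_l].
$$

We combine Eqs. (20), (22) and (27), and absorb the $o(1)$ terms using the lower bound on $D$. For large $N$,

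$$
\varphi_l=(q_{kl}+\epsilon_\delta)D\quad(l\ne k),\qquad \varphi_k=1-(\omega+q_k+\epsilon_\delta)D. \tag{28}
$$

Here $\epsilon_\delta$ stands for errors with a uniform bound that vanishes as $\delta\to0$. All other outcomes contribute $o(1)$ to Eq. (26).

Let $G(\mathbf r)$ be the left side of Eq. (26), and let $\overline G$ be its supremum over $S_k$. The strong Markov property at $\rho$ gives

$$
G(\mathbf r)\le\varphi_l+\varphi_k\overline G+o(1)\le\overline G+D\,[\,q_{kl}-(\omega+q_k)\overline G+\epsilon_\delta\,],
$$

where the last $\epsilon_\delta$ is a constant. Take the supremum over $\mathbf r$. As $D$ is bounded below, the bracket cannot be negative. The same argument for the infimum gives the reverse inequality. Letting $\delta\to0$ proves Eq. (26).

(ii) By (i) and Lemma 5, there is a $T$ such that $\mathbb P(\tau>TT_N)\le1/2$ from every calm configuration. Let $Q=1+Z/N^{(\nu+1)/2}$. Off the calm set $Q\ge2$, so $\mathbb P(\tau>TT_N)\le Q(0)/2$ from *every* configuration. Together with Eq. (14), this yields

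$$
\mathbb E[Q(TT_N);\ \tau>TT_N]\le\tfrac23\,Q(0).
$$

Iteration gives $\mathbb P(\tau>jTT_N)\le2(2/3)^j$ from $S_k$. Hence the moments converge.

(iii) Let $k_N(t)$ be the index of the last set $S_l$ visited by time $tT_N$. By the uniformity in (i), its successive holding times and jumps converge to those of the chain. It remains to show that $R(tT_N)-m_{k_N(t)}\to0$ in probability.

Fix $t_1<t/2$. At time $(t-2t_1)T_N$ the ensemble is calm w.h.p., by Eq. (14). By Lemma 5 it enters some $S_l$ before $(t-t_1)T_N$ w.h.p. Now use Eq. (27) with $\omega=1/t_1$, so that $D\le t_1$. The level $\delta N$ is reached within a further time $2t_1T_N$ with probability at most $C\delta^{-\nu}t_1+o(1)$.

If it is not reached, then w.h.p. $k_N(t)=l$ and $|R(tT_N)-m_l|\le C\delta+o(1)$, by Eq. (6). Let $N\to\infty$, then $t_1\to0$, then $\delta\to0$. ∎

### 2.4 Stationary distribution of $R$

By Eq. (13), stationary laws of Eq. (2) exist, and each satisfies $\mathbb E_{\rm st}Z\le CN$. For a test function $g$, define from Eq. (18)

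$$
\Phi_g(x,y)=\mathbb E\int_0^\infty g(\xi_t+Y_t)\,dt .
$$

**Theorem 2.** *Consider any sequence of stationary laws.*

*(i) The law of $R$ converges to the unique invariant law of the chain (25). In Case I it gives positive weight to every $m_k$. In Case II it is concentrated at $m_n$.*

*(ii) Suppose that $f$ has a single zero $m$. For every bounded continuous $g$ vanishing near $m$,*

$$
N^{\nu-1}\,\mathbb E_{\rm st}\,g(R)\ \to\ \Lambda(g)=\lambda\sum_\pm K_\pm(m)\lim_{\delta\downarrow0}\delta^{-\nu}\Phi_g(m,\pm\delta). \tag{29}
$$

*Proof.* (i) A stationary configuration is calm w.h.p. The proof of Theorem 1(iii) then shows that $R$ concentrates at the points $m_k$, so $\mathbf r\in\bigcup_kS_k$ w.h.p. By stationarity and Theorem 1(iii), every limit of the weights is invariant for the chain. The positivity of the rates gives uniqueness and the stated support.

(ii) Write $S=S_1$ and $J=J_1$. Choose $\varepsilon$ so small that $g=0$ within $3\varepsilon$ of $m$. We proceed in four steps.

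*Existence of the limit.* The function $f$ is bounded away from zero outside $J$. For solutions of Eq. (5) started in $J$, there are thus $T_0$ and $y_1\le y_0$ with the following property: if $|y|\le2y_1$ on $[t-T_0,t]$, then $x(t)\in J$ and $g(x(t)+y(t))=0$.

The probability that $|Y|$ exceeds $y_1$ on that interval is at most $Ce^{-ct}$, since $e^{ct}|Y_t|^p$ is a supermartingale for small $c$. Hence $\Phi_g$ is finite and continuous for $x\in J$. As $g$ vanishes until $|Y|$ reaches $y_0$, Eq. (21) and the coupling after it apply to $\Phi_g$. So the limits in Eq. (29) exist, uniformly in the starting point $x\in J$.

*Return to $S$.* From a calm configuration, Eq. (14) gives $Z\le N^\theta$ throughout $[0,L]$, and calmness at time $L$, with probability at least $1-N^{-c}$. By Lemma 1 and monostability,

$$
\mathbb P(\mathbf r(L)\notin S)\le N^{-c}. \tag{30}
$$

By Eq. (15), the mean time to become calm is at most $C\log Z(0)$. Repeating the trial (30) shows that the mean entrance time into $S$ is at most $C(L+\log Z(0))$.

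Define $v(\mathbf r)=\mathbb E_{\mathbf r}\int_0^\infty e^{-t'}g(R(t))\,dt$, so that $\mathbb E_{\rm st}v=T_N\mathbb E_{\rm st}g(R)$. With $\|v\|=\sup_S|v|$, we have

$$
|v(\mathbf r)|\le C(L+\log Z)+\|v\|. \tag{31}
$$

Suppose that a random configuration has $\mathbb EZ\le CN$ and lies outside $S$ with probability at most $N^{-c}$. By Eq. (31) and $\log Z\le\nu\log N+Z/N^\nu$, that event contributes $o(1)(1+\|v\|)$ to the mean of $v$.

*One cycle.* Start in $S$, take $\zeta$ as in Theorem 1(i) with $\omega=1$, and end the cycle at $\zeta+2L$. Since $Z(\zeta)\le CN^p$, Eqs. (14) and (30) show that the final configuration has the two properties just stated.

Before $\zeta$ we have $g(R)=0$. On $[\zeta,\zeta+T]$ we use Eq. (23). At a later time $\zeta+t\le\tau_b$, a nonzero $g(R)$ requires $|r_*|\ge y_1N$ at some moment in the preceding interval of length $T_0$. By Eq. (14), this has probability at most $C(e^{-ct}+N^{1-p})$. The later times thus contribute at most $Ce^{-cT}+o(1)$. The events $\tau_b\le\zeta+2L$ and $\zeta=T_N\log N$ contribute $O(LN^{-c})$.

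Letting $T\to\infty$ and using Eq. (27), we find that the cycle contributes $(\Lambda(g)+\epsilon_\delta)D$ to $v$.

*Renewal.* The discounted probability of ending the cycle in $S$ is $1-D+o(1)$. Hence, for $\mathbf r\in S$,

$$
v(\mathbf r)\le(\Lambda(g)+\epsilon_\delta)D+(1-D)\sup_Sv+o(1)(1+\|v\|),
$$

and the reverse inequality holds with $\inf_Sv$. Since $D$ is bounded below, these show first that $\|v\|$ is bounded, and then that $v\to\Lambda(g)$ uniformly on $S$. By Eq. (30), the stationary law also has the two properties above. Therefore $\mathbb E_{\rm st}v\to\Lambda(g)$. ∎

As a check, take $w=0$, so that $\xi\equiv m$. The Green function of Brownian motion with drift gives

$$
\Lambda(g)=\sum_\pm K_\pm(m)\int_0^\infty g(m\pm y)\,y^{-\nu-1}dy .
$$

This is the familiar one-big-term asymptotics for a mean of independent heavy-tailed variables. For $w>0$, Eq. (29) adds the full nonlinear response of the other neurons.

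## 3 Discussion

The constants $A_{kl}$ are defined by the two-variable model (18). Near a saddle-node or pitchfork bifurcation they can be evaluated in closed form.

Fix $\alpha$ and $\lambda$, and let $h$ converge locally in $C^1$ in such a way that $m_k$ and $s_k$ merge at a point. Put $\Delta=s_k-m_k$ and $A^\uparrow=\sum_{l>k}A_{kl}$. We claim that

$$
A^\uparrow\sim\frac1{\Gamma(\nu+1)}\Big(\frac{\nu-1}{\Delta}\Big)^{\nu}\qquad(\Delta\to0). \tag{32}
$$

The same holds for downward transitions, by symmetry.

We use Dufresne's identity [18]: the integral $\mathcal A=\int_0^\infty e^{\alpha W_t-\lambda t}dt$ has the law of $2/(\alpha^2\gamma_\nu)$, where $\gamma_\nu$ is a gamma variable of shape $\nu$ and unit scale. It implies

$$
\lim_{a\downarrow0}a^{-\nu}\,\mathbb P(a\kappa\mathcal A>1)=\frac{(\nu-1)^\nu}{\Gamma(\nu+1)}.
$$

Let $P(y)$ be the probability that $\xi$, started at $m_k$, crosses $s_k$. Then $A^\uparrow=\lim_{\delta\downarrow0}\delta^{-\nu}P(\delta)$. By Rolle's theorem, $h'\to\kappa$ at the merging point.

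*(a) Lower bound.* A positive drive keeps $\xi\ge m_k$. Stopping when $Y$ reaches $y$ therefore gives $P(\delta)\ge(\delta/y)^\nu P(y)$, so $A^\uparrow\ge y^{-\nu}P(y)$. Take $y=a\Delta$. On bounded time intervals, $(\xi_t-m_k)/\Delta$ converges to $a\kappa\int_0^te^{\alpha W_s-\lambda s}ds$. Hence

$$
\liminf\Delta^\nu A^\uparrow\ge a^{-\nu}\,\mathbb P(a\kappa\mathcal A>1),
$$

and we let $a\to0$.

*(b) Upper bound.* Fix $b>0$ and let $\ell$ be the maximum of $h'$ on $[m_k,s_k+b\Delta]$, so that $\ell\to\kappa$. On $[m_k,s_k]$ we have $f\le0$. A crossing thus requires either $\sup Y\ge b\Delta$ or $\ell\delta\mathcal A\ge\Delta$. This gives

$$
\Delta^\nu A^\uparrow\le b^{-\nu}+\frac{(2\ell/\alpha^2)^\nu}{\Gamma(\nu+1)}.
$$

Letting $\Delta\to0$ and then $b\to\infty$ proves Eq. (32).

As an example, take the gain $H(x)=x/\sqrt{x^2+1}$ of [2], with $I=0$ and $\beta>0$. For $w>\kappa$ the stable states are $\pm\Delta$, where $\Delta=(\kappa^{-2}-w^{-2})^{1/2}$. Equations (1), (10) and (32) give

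$$
\lim_{N\to\infty}\frac{\mathbb E\tau}{N^{\nu-1}}\ \sim\ \frac{\sqrt\pi\,\Gamma(\nu+1)\,\Gamma(\nu/2)}{\lambda\,\Gamma(\frac{\nu+1}2)}\Big[\frac{\alpha\Delta}{(\nu-1)\beta}\Big]^{\nu}\qquad(w\downarrow\kappa). \tag{33}
$$

It is instructive to compare this example with the AMM, Eqs. (53)–(55) of [2]. Their Jacobian is triangular, and the solutions with mean $\pm\Delta$ are linearly stable when $\alpha^2<\lambda$ and $w^2>\kappa^3/(\lambda-\alpha^2)$. In the AMM these states last forever. Theorem 1 shows that they decay on the time scale $N^{\nu-1}$, which is $N^7$ for the values $\lambda=1$, $\alpha=0.5$ used in [2]. The theorem also covers $\lambda\le\alpha^2<2\lambda$, where the stationary variance of a neuron is infinite and no second-moment closure is available.

The result differs from the additive-noise theory [7–11] in its stationary consequences as well. There, the state of lowest free energy generically takes all the weight as $N\to\infty$. In Case I, two stable states instead coexist throughout the bistable range, with the limiting ratio

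$$
\frac{\mathbb P_{\rm st}(R\approx m_2)}{\mathbb P_{\rm st}(R\approx m_1)}\to\frac{K_+(m_1)A_{12}}{K_-(m_2)A_{21}}. \tag{34}
$$

Similar coexistence is known for Lévy-driven diffusions [16]. Downward switching, however, needs large negative rates. In Case II, where rates are positive, the most active state is always selected.

## 4 Conclusion

We have determined the long-time behavior of the coupled rate-code model (2) over the whole range $0<\alpha^2<2\lambda$. Compared with the moment description, the theory provides

(i) a proved two-variable reduction on the time scale $N^{\nu-1}$;

(ii) the law of the lifetimes and their exact prefactor, together with a Markov-chain limit;

(iii) the limiting stationary distribution at arbitrary excitatory coupling, with its wings in the monostable case.

The results have several limitations. They are asymptotic as $N\to\infty$ at fixed parameters, and we have not estimated how large $N$ must be. For the most active state in Case II, we have shown only that the lifetime is much longer than $N^{\nu-1}$. The mechanism also requires that one rate can grow to order $N$, as Eq. (2) allows. Nonlinear relaxation, sublinear noise and time-dependent input remain to be studied.
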